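\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{parskip}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{statement*}{Statement}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\inv}{^{-1}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\begin{document}

\title{The Simple Loop Conjecture for Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group satisfies the simple loop conjecture if every non-injective homomorphism to it from a closed orientable surface group kills an essential simple loop. We determine which Artin groups have this property, and how badly the others fail. For every Artin group, the number of self-intersections that must be allowed is $0$, $3$, or unbounded, and it is bounded exactly when the group is coherent. A right-angled Artin group satisfies the conjecture if and only if its defining graph is strongly chordal.
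\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Simple Loop Conjecture \cite[Problem 3.96]{Kirby} predicts that the following holds when $G$ is the fundamental group of an orientable 3-manifold.

\begin{statement*}
If $\S$ is a closed orientable surface and $f : \pi_1\S \to G$ is not injective, then $\ker f$ contains the class of an essential simple loop.
\end{statement*}

When this is true of a group $G$, we say that $G$ \emph{satisfies the Simple Loop Conjecture}. Free groups satisfy it (see \cite{Stallings}), as do surface groups, by Gabai \cite{Gabai}. Hass \cite{Hass}, Rubinstein--Wang \cite{RW}, and Zemke \cite{Zemke} treated Seifert fibered spaces, graph manifolds, and \textit{Sol} manifolds, respectively.

In \cite[Section 6]{Zemke}, Zemke asks about other target groups, and shows that the answer is positive for abelian-by-cyclic groups and negative for some metabelian groups. Counterexamples are also known among finite groups \cite{Livingston}, limit groups \cite{Louder}, and one-relator groups \cite{Calegari}, and for $\mathrm{PSL}(2,\mathbb{C})$ and $\mathrm{PSL}(2,\mathbb{R})$ \cite{CM, Mann}. Louder and Calegari measure the failure by counting self-intersections, and we do the same. Let $\kappa(G)$ be the least $k$ such that the kernel of every non-injective homomorphism from a closed orientable surface group to $G$ contains an essential loop with at most $k$ double points. If there is no such $k$, put $\kappa(G) = \infty$. Thus $G$ satisfies the Simple Loop Conjecture exactly when $\kappa(G) = 0$.

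Our main result computes $\kappa$ for every Artin group. To each labeled graph $\G$ that defines a coherent Artin group we associate, in Section \ref{sec:defs}, an explicit chordal graph $\G^*$. In the right-angled case $\G^* = \G$.

\begin{theorem}
\label{thm:main}
Let $A(\G)$ be an Artin group.
\begin{enumerate}
\item If $A(\G)$ is coherent and $\G^*$ is strongly chordal, then $\kappa(A(\G)) = 0$.
\item If $A(\G)$ is coherent and $\G^*$ is not strongly chordal, then $\kappa(A(\G)) = 3$.
\item If $A(\G)$ is not coherent, then $\kappa(A(\G)) = \infty$.
\end{enumerate}
\end{theorem}

Coherence can be read off from $\G$, by the work of Droms \cite{Droms}, Gordon \cite{Gordon}, and Wise \cite{Wise}. For instance, the braid group on $n$ strands satisfies the Simple Loop Conjecture if $n \le 3$ and has $\kappa = \infty$ otherwise. For right-angled groups the theorem takes the following form.

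\begin{corollary}
\label{cor:raag}
A right-angled Artin group satisfies the Simple Loop Conjecture if and only if its graph is strongly chordal. It has $\kappa = 3$ if the graph is chordal but not strongly chordal, and $\kappa = \infty$ if the graph is not chordal.
\end{corollary}

In the first case of Theorem \ref{thm:main} we obtain a description of all maps from closed surfaces.

\begin{corollary}
\label{cor:tori}
Suppose that $A(\G)$ is coherent and $\G^*$ is strongly chordal. If $\S$ is closed of genus $g$ and $f : \pi_1\S \to A(\G)$ is any homomorphism, then $\S$ contains $g$ disjoint one-holed tori whose boundaries lie in $\ker f$. Hence the minimal genus of every class in $H_2(A(\G);\Z)$ is realized by a disjoint union of tori.
\end{corollary}

The closest earlier results are these. Right-angled Artin groups on chordal graphs contain no closed hyperbolic surface groups \cite{CSS, Kim}, so the kernels we study were known to be nontrivial. Boyd, Kastenholz, and Mutanguha \cite{BKM} proved the last assertion of Corollary \ref{cor:tori} for right-angled Artin groups on complete graphs and trees, as well as on complete bipartite graphs, and showed that it fails for the pentagon. The relation between Heegaard splittings and simple loops killed in a product of two free groups is due to Stallings \cite{Stallings}.

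We do not settle the conjecture for hyperbolic 3-manifolds. Their fundamental groups virtually embed in right-angled Artin groups \cite{Agol}, but our results show that this fact alone cannot suffice. A right-angled Artin group that contains a closed hyperbolic surface group has $\kappa = \infty$, and we will see that the Simple Loop Conjecture does not pass from a finite-index subgroup to a torsion-free overgroup.

Section \ref{sec:defs} fixes terminology. Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to right-angled Artin groups on chordal graphs and on cycles, and these two families are handled in Sections \ref{sec:chordal} and \ref{sec:cycles}. Section \ref{sec:virtual} gives two torsion-free virtual 3-manifold groups that do not satisfy the Simple Loop Conjecture.

\section{Definitions}
\label{sec:defs}

All surfaces are orientable, and closed surfaces are connected. A loop in a closed surface is \emph{essential} if it is not nullhomotopic. When we count double points, loops are assumed to be immersed and in general position.

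Two observations will be used repeatedly. First, if $H \le G$ then $\kappa(H) \le \kappa(G)$. Second, a non-injective homomorphism from $\Z^2$ to a torsion-free group kills a primitive element. For torsion-free targets we therefore only need to consider surfaces of genus at least two.

\subsection{Chordal and Strongly Chordal Graphs}

Graphs are simplicial, and finite unless we say otherwise. A graph is \emph{chordal} if it has no induced cycle $C_n$ of length $n \ge 4$. The maximal cliques of a chordal graph can be arranged as the vertices of a \emph{clique tree}, in which the cliques containing any given vertex span a subtree \cite{Gavril}.

For $k \ge 3$, the \emph{$k$-sun} consists of a clique $x_1, \ldots, x_k$ and vertices $y_1, \ldots, y_k$, where $y_i$ is adjacent only to $x_i$ and $x_{i+1}$ (indices modulo $k$). A chordal graph with no induced sun is \emph{strongly chordal}. We write $N[v]$ for the set consisting of $v$ and its neighbors, and call $v$ \emph{simple} if the sets $N[w]$ with $w \in N[v]$ are totally ordered by inclusion. In that case $N[v]$ is a clique.

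\begin{theorem}[Farber \cite{Farber}]
\label{thm:farber}
A graph is strongly chordal if and only if each of its nonempty induced subgraphs has a simple vertex.
\end{theorem}

\subsection{Artin Groups}

Let $\G$ be a graph whose edges are labeled by integers $m \ge 2$. The \emph{Artin group} $A(\G)$ is generated by the vertices, and an edge $\{a,b\}$ labeled $m$ imposes the relation $aba\cdots = bab\cdots$, with $m$ letters on each side. The Artin group of an induced subgraph embeds in $A(\G)$ \cite{Lek}. We call an edge \emph{big} if its label is at least $3$. An unlabeled graph is understood to have all labels equal to $2$, and its Artin group is \emph{right-angled}.

We say that $\G$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\G$ is chordal,
\item[(A2)] no clique contains two big edges, and
\item[(A3)] for each big edge $e$, the set $Q_e$ of common neighbors of its endpoints is a (possibly empty) clique.
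\end{enumerate}

The group $A(\G)$ is coherent if and only if $\G$ is admissible \cite{Gordon, Wise}. Our proofs use only conditions (A1)--(A3).

For admissible $\G$, the unlabeled graph $\G^*$ is obtained by doing the following at each big edge $e = \{a,b\}$. Add three vertices $z_e$, $u_e$, $v_e$, and join each of them to every vertex of $Q_e$. Join $z_e$ also to $a$, $b$, $u_e$, and $v_e$. Finally, delete the edge $e$ if its label is even, and contract it if its label is odd, merging any parallel edges.

\begin{example}
Take a clique $\{a, b, q_1, q_2\}$, a vertex $x$ adjacent to $a$ and $q_1$, and a vertex $y$ adjacent to $b$ and $q_2$. Label $e = \{a,b\}$ by $m \ge 3$ and the other edges by $2$. If $m$ is odd, then $x$, $y$, and $u_e$ are the outer vertices of a 3-sun in $\G^*$. If $m$ is even, then $\G^*$ is strongly chordal. So this Artin group satisfies the Simple Loop Conjecture exactly when $m$ is even.
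\end{example}

\subsection{Dihedral Artin Groups}
\label{sec:dihedral}

Let $D$ be the Artin group of a single edge $\{a,b\}$ labeled $m \ge 3$, and put $x = ab$. We will use the splitting $D = U *_{\ang{z}} V$ given as follows.

If $m = 2k$, then $D = \ang{a, x \mid [a, x^k] = 1}$. We take $z = x^k$, $U = \ang{a,z}$, $V = \ang{x}$, $u = a\inv$, and $v = x$.

If $m = 2k+1$, then $D = \ang{\Delta, x \mid \Delta^2 = x^m}$ where $\Delta = x^k a$, and $\Delta a \Delta\inv = b$. We take $z = x^m$, $U = \ang{\Delta}$, $V = \ang{x}$, $u = \Delta\inv$, and $v = x^{k+1}$.

In both cases $U$ and $V$ are torsion-free abelian, $z$ is central, and $b = uv$. Using bars for images modulo $z$, we have $\bar D = \bar U * \bar V$, where $\bar U$ and $\bar V$ are cyclic with generators $\bar u$ and $\bar v$. The group $\bar D$ is virtually a nonabelian free group.

Let $D^*$ be the direct product of $\ang{z}$ with the free group on the symbols $a, b, u, v$ if $m$ is even, or on the symbols $b, u, v$ if $m$ is odd. Let $p : D^* \to D$ send each generator to the element with the same name.

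\section{Reduction to the Right-Angled Case}
\label{sec:reduction}

\begin{theorem}
\label{thm:reduction}
Let $\G$ be a labeled graph.
\begin{enumerate}
\item If $\G$ is not admissible, then $A(\G)$ contains $A(C_n)$ for some $n \ge 4$.
\item If $\G$ is admissible, then $\G^*$ is chordal, and $A(\G)$ is torsion-free and contains a copy of $A(\G^*)$. Moreover, every homomorphism from a closed surface group to $A(\G)$ factors through $A(\G^*)$.
\end{enumerate}
\end{theorem}

The factorization comes from a lifting property of $p : D^* \to D$. Realize $p$ by a map $p : K^* \to K$ of aspherical complexes. Let $T_b \to K^*$ be a torus representing $\ang{b,z}$, and when $m$ is even let $T_a \to K^*$ be a torus representing $\ang{a,z}$. Define the \emph{degree} of a loop in $T_b$ to be its exponent of $b$, and that of a loop in $T_a$ to be zero. The proof of the next lemma follows the classical cancellation arguments for maps between surfaces (compare \cite{Edmonds, Stallings}).

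\begin{lemma}
\label{lem:lift}
Let $Y$ be a compact connected oriented surface and let $F : Y \to K$ be a map. Suppose that each boundary circle is given a lift to $T_a$ or $T_b$, and that the degrees of these lifts sum to zero. Then the resulting map $\partial Y \to K^*$ extends to a map $F^* : Y \to K^*$ such that $p \circ F^*$ is homotopic to $F$ rel $\partial Y$.
\end{lemma}

\begin{proof}
All the targets are aspherical, so we may choose convenient models for them. We may also homotope the boundary circles within their tori. We induct on the sum of the absolute values of the degrees.

\textsc{Case 1.} Every degree is zero. Build $K$ by joining spaces $K_U$ and $K_V$ with a cylinder representing $z$. We may assume that $F(\partial Y) \subset K_U$. Make $F$ transverse to the middle circle of the cylinder, cut $Y$ along its preimage, and lift each new boundary circle to the circle in $K^*$ representing $z$.

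Put $V^* = \ang{v,z} \le D^*$. Put $U^* = \ang{a,z}$ if $m$ is even and $U^* = \ang{u,z}$ if $m$ is odd. These are abelian groups mapping onto $V$ and $U$, and the lifted boundary circles of each piece lie in the appropriate one. The piece therefore lifts rel boundary provided that the product of its lifted boundary classes is trivial. This product has trivial image in the abelian group $U$ or $V$. It lies in $\ang{z}$, or in $\ang{a,z}$ with $m$ even, and $p$ is injective on these subgroups. So every piece lifts.

\textsc{Case 2.} Some degree is nonzero. Call a boundary circle \emph{positive} or \emph{negative} according to the sign of its degree; both kinds occur. We will find a simple arc $\alpha$ from a positive circle to a negative circle such that $F|_\alpha$ is homotopic rel endpoints into $T_b$. Given $\alpha$, a regular neighborhood of its union with the two circles is a pair of pants that can be homotoped into $T_b$. The rest of $Y$ is connected, its degrees sum to zero, and their absolute values have a smaller sum, so we finish by induction.

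Since $\ang{b,z}$ is the full preimage of $\ang{\bar b}$, we may look for $\alpha$ after projecting to $\bar D$. Let $\bar K$ consist of aspherical spaces for $\bar U$ and $\bar V$ joined by an interval with midpoint $o$. Represent $\bar b = \bar u \bar v$ by a circle $B \to \bar K$ that passes through $o$ once in each direction. Choose the induced map $\bar F : Y \to \bar K$ so that the positive and negative circles cover $B$, the other boundary circles miss $o$, and $\bar F$ is transverse to $o$. Subject to this, minimize the number of closed components of $L = \bar F\inv(o)$.

The boundary orientation of $Y$ crosses an arc of $L$ in opposite directions at its two ends. So if an arc of $L$ joins a positive circle to a negative one, then its ends lie over the same point of $B$, and it can serve as $\alpha$. Assume that there is no such arc.

Cut $Y$ along $L$ into \emph{regions}. This divides the positive and negative circles into segments. If a boundary component of a region contains one of these segments, then it alternates between segments and arcs of $L$, and by assumption all its segments have the same sign.

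Let $R$ be a region with a boundary component $\partial_1$ containing positive segments. Say that $R$ maps to the $\bar U$ side, the other case being symmetric. Let $\partial_2$ be any other boundary component of $R$ that meets $L$, and choose a simple path in $R$ from $L \cap \partial_1$ to $L \cap \partial_2$. The path represents an element of $\bar U$. Each segment of $\partial_1$ reads $\bar u$, so by sliding the initial point of the path around $\partial_1$ we can multiply this element by any power of $\bar u$, and the path stays simple. Since $\bar u$ generates $\bar U$, we can make the element trivial. A homotopy of $\bar F$ near the path then surgers $L$ along it.

If $\partial_2$ were a closed component of $L$, this surgery would contradict minimality. Hence no region with a positive segment is adjacent to a closed component of $L$. If none of these regions had a negative segment, their union would be open and closed in $Y$, which is impossible. So we can choose $R$ and $\partial_2$ such that $\partial_2$ contains negative segments. The surgery now produces an arc of $L$ from a positive circle to a negative one, and we take it to be $\alpha$.
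\end{proof}

For the first part of Theorem \ref{thm:reduction} we quote a result of Jankiewicz and Schreve. A set of vertices is \emph{spherical} if it generates a finite subgroup of the associated Coxeter group, and \emph{irreducible} if its Coxeter diagram is connected.

\begin{theorem}[{see \cite[Theorems 1.1 and 1.2]{JS}}]
\label{thm:JS}
Suppose that $\G$ has no spherical triangle, or is a triangle of type $A_3$, $B_3$, or $H_3$. Form a graph on the irreducible spherical sets of vertices by joining two sets when one contains the other, or when every vertex of one is joined to every vertex of the other by an edge labeled $2$. Then the right-angled Artin group on this graph embeds in $A(\G)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
(1) Suppose that $\G$ contains an induced cycle of length at least four, or a triangle with at least two big edges. Apply Theorem \ref{thm:JS} to this subgraph. Its vertices and big edges span an induced cycle of length at least four in the resulting graph, namely the original cycle with each big edge subdivided.

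Otherwise, a failure of (A2) gives a subgroup $D \times D'$ with two dihedral factors. If (A2) holds, a failure of (A3) gives a subgroup $D \times F_2$. Both contain $F_2 \times F_2 = A(C_4)$.

(2) By (A3), each big edge $e = \{a,b\}$ lies in exactly one maximal clique, namely $e \cup Q_e$. By (A2), the group of this clique is $D \times \Z^{Q_e}$. A clique tree thus expresses $A(\G)$ as a tree of groups whose other vertex groups, and all of whose edge groups, are free abelian. In particular $A(\G)$ is torsion-free.

Each edge group at $e \cup Q_e$ lies in $\ang{a} \times \Z^{Q_e}$ or $\ang{b} \times \Z^{Q_e}$. When the label of $e$ is odd, we compose the edge maps of the first kind with conjugation by $\Delta$, so that they too land in $\ang{b} \times \Z^{Q_e}$. This does not change the fundamental group.

Now replace each vertex group $D \times \Z^{Q_e}$ by $D^* \times \Z^{Q_e}$. Comparing presentations shows that the new tree of groups has fundamental group $A(\G^*)$. The graph of each new vertex group is the join of a clique with an independent set, and $\G^*$ is assembled from such graphs and from cliques by gluing along cliques. Hence $\G^*$ is chordal.

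The maps $p$, together with identity maps elsewhere, define a map $X^* \to X$ between the corresponding trees of aspherical spaces. Given a map from a closed surface to $X$, make it transverse to the edge spaces and cut along their preimages. A piece over an abelian vertex group lifts trivially. For a piece over $D \times \Z^{Q_e}$, the $D$-coordinate of each boundary circle is a power of $b$ or, if $m$ is even, of $a$. The exponents of $b$ sum to zero, as one sees in the abelianization of $D$. So the piece lifts rel boundary by Lemma \ref{lem:lift}. The lifts fit together, which proves the factorization.

It remains to embed $A(\G^*)$ in $A(\G)$. In each $\bar D$, the element $\bar b$ has infinite order. If $m$ is even then so does $\bar a$, and the two have no common nontrivial power. Choose $u', v' \in D$ whose images in $\bar D$ have infinite order and share no nontrivial power with these elements or with each other. For a large integer $N$, define $D^* \to D$ by
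\[
z \mapsto z, \quad b \mapsto b^N, \quad u \mapsto (u')^N, \quad v \mapsto (v')^N, \quad \text{and, for even $m$,} \quad a \mapsto a^N.
\]
By ping-pong the free factor of $D^*$ embeds in $\bar D$, so this map is injective. An element that maps into $\ang{b}$ commutes with $b$, so it lies in $\ang{b,z}$, and then it lies in $\ang{b}$. The same holds for $a$ when $m$ is even.

Use the same $N$ at every big edge, and send all remaining generators of the vertex and edge groups to their $N$th powers. This map of trees of groups is injective on vertex groups, and in each vertex group the preimage of an edge group is the corresponding edge group. It therefore takes reduced words to reduced words, and is injective.
\end{proof}

\section{Chordal Graphs}
\label{sec:chordal}

In this section and the next, graphs are unlabeled until we return to Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:chordal}
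Let $\G$ be chordal. Then $\kappa(A(\G))$ is $0$ if $\G$ is strongly chordal, and $3$ otherwise.
\end{theorem}

This follows from Propositions \ref{prop:strong}, \ref{prop:three}, and \ref{prop:sun}. The first two hold for every homomorphism from a surface group of genus at least two.

\begin{prop}
\label{prop:strong}
Let $\G$ be strongly chordal and let $\S$ be closed of genus at least two. Then every homomorphism $f : \pi_1\S \to A(\G)$ kills an essential simple loop.
\end{prop}

\begin{proof}
Following Crisp and Wiest \cite{CW}, represent $f$ by a \emph{dissection}. This is a finite system of co-oriented simple closed curves in general position, labeled by vertices of $\G$, in which two curves meet only if their labels are adjacent. The image of a loop is the word formed by the labels of the curves it crosses, with signs. (To obtain one, take the curves dual to a van Kampen diagram for the image of the surface relator.) Moving the basepoint only conjugates $f$. A curve that bounds a disk can be discarded, since every loop can be pushed off the disk. So we assume that all the curves are essential.

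If there are no curves, then $f$ is trivial. Otherwise, replace $\G$ by the subgraph induced on the labels that occur, and use Theorem \ref{thm:farber} to choose a simple vertex $v$. Let $\gamma$ be a parallel copy of a curve labeled $v$. It crosses only curves with labels in the clique $N[v]$, so
\[
f[\gamma] = \prod_{x \in N[v]} x^{n_x}.
\]
If every $n_x$ is zero, then $\gamma$ is the loop we want. If not, choose $w$ with $n_w \ne 0$ and with $N[w]$ as small as possible. Each $x$ with $n_x \neq 0$ satisfies $x \in N[w] \subset N[x]$, because $v$ is simple. Therefore $f[\gamma]$ is central in $A(N[w])$.

Remove from $\S$ all curves whose labels lie outside $N[w]$. None of them meets $\gamma$, so $\gamma$ lies in a component $R$ of what remains, and $f(\pi_1 R) \le A(N[w])$. Since $n_w \ne 0$, some curve $\delta$ labeled $w$ has nonzero algebraic intersection with $\gamma$. The curve $\delta$ also misses the removed curves, so it lies in $R$. Thus $\gamma$ does not separate $R$, and there is a simple loop $\eta \subset R$ crossing $\gamma$ exactly once.

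The boundary of a regular neighborhood of $\gamma \cup \eta$ represents the commutator of $[\gamma]$ and $[\eta]$, so it lies in $\ker f$. It is essential because $\S$ has genus at least two.
\end{proof}

\begin{prop}
\label{prop:three}
Let $\G$ be chordal and let $\S$ be closed of genus at least two. Then every homomorphism $f : \pi_1\S \to A(\G)$ kills an essential loop with three double points.
\end{prop}

\begin{proof}
A clique tree splits $A(\G)$ as a tree of abelian groups. Map $\S$ to the corresponding tree of tori, transversely to the edge spaces, and homotope away the inessential curves in their preimage. Some complementary piece has negative Euler characteristic. It contains a $\pi_1$-injective pair of pants $P$ such that $f(\pi_1 P)$ is abelian.

Draw the standard three-crossing projection of the trefoil on a sphere, and regard $P$ as this sphere with a hole in each of the three bigons. If $c_1, c_2, c_3$ are boundary classes with $c_1c_2c_3 = 1$, the curve represents $c_1c_3c_2 = c_1c_2\inv c_1\inv c_2$. This is a nontrivial commutator, so the curve is essential and lies in $\ker f$.
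\end{proof}

To see that three double points can be necessary, we use the following fact.

\begin{lemma}
\label{lem:planar}
In a compact planar surface $P$, every nullhomologous loop with at most two double points is nullhomotopic.
\end{lemma}

\begin{proof}
Embed $P$ in $S^2$. A loop $\gamma$ with $d \le 2$ double points divides $S^2$ into $d+2$ disks. Let $\omega$ be the multiplicity function of a 2-chain in $P$ bounded by $\gamma$. It is constant on each disk, and vanishes on each disk that is not contained in $P$. Around a double point $\omega$ takes three distinct values, so in all cases it vanishes on at most two of the disks.

The union of a regular neighborhood of $\gamma$ with the disks where $\omega \neq 0$ is therefore a subsurface of $P$ with at most two boundary components. It has abelian fundamental group, and $\gamma$ is nullhomologous in it.
\end{proof}

\begin{prop}
\label{prop:sun}
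Let $\G$ be the $k$-sun and let $\S$ be closed of genus $k-1$. There is a non-injective homomorphism $f : \pi_1\S \to A(\G)$ that kills no essential loop with fewer than three double points.
\end{prop}

\begin{proof}
Let $H = \Z^k$ be generated by the $x_i$, written additively. Then $A(\G)$ is the multiple HNN extension of $H$ in which $y_i$ centralizes $B_i = \ang{x_i, x_{i+1}}$. Put $h_i = x_i - x_{i+1}$. These elements generate the subgroup $H_0$ of vectors with coordinate sum zero, and $H_0 \cap B_i = \ang{h_i}$.

Write $\S = P \cup P'$ as the double of a sphere with $k$ holes, and identify $H_1(P)$ and $H_1(P')$ with $H_0$ by sending the $i$th circle to $h_i$. This decomposition makes $\pi_1\S$ a graph of groups with two vertices and $k$ edges. Let $\Pi$ be the quotient obtained by abelianizing the two vertex groups. Map $\Pi$ to $A(\G)$ by including each vertex group as $H_0$ and sending the $i$th edge to $y_i$. Since $H_0 \cap B_i = \ang{h_i}$, reduced words go to reduced words, and $\Pi$ embeds by Britton's lemma.

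Let $f$ be the composition $\pi_1\S \to \Pi \to A(\G)$. Its kernel is normally generated by the commutator subgroups of $\pi_1P$ and $\pi_1P'$, so it is nontrivial. Let $\hat\S$ be the cover of $\S$ corresponding to the normal closure of $\pi_1P$ and $\pi_1P'$. Then $\ker f$ lies in the commutator subgroup of $\pi_1\hat\S$. Also $\hat\S$ is planar, since it is made of planar pieces arranged in a tree.

A loop in $\ker f$ with at most two double points thus lifts to a loop with at most two double points that is nullhomologous in a compact planar subsurface of $\hat\S$. By Lemma \ref{lem:planar} it is not essential.
\end{proof}

\section{Cycles}
\label{sec:cycles}

\begin{theorem}
\label{thm:cycles}
For every $n \ge 4$ we have $\kappa(A(C_n)) = \infty$.
\end{theorem}

For $n \ge 5$ we prove more, since the surface can be fixed in advance.

\begin{prop}
\label{prop:long}
For each $n \ge 5$ there is a closed surface $\S$ with the following property. For every $N \ge 3$, there is a non-injective homomorphism $f : \pi_1\S \to A(C_n)$ such that every essential loop in $\ker f$ has at least $N-2$ double points.
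\end{prop}

The surface will be tiled by reflected copies of an annulus. We label the sides of its universal cover so that the only unexpected relations involve sides about $N$ turns apart.

List the vertices of $C_n$ in cyclic order as $x, q_1, \ldots, q_m, y$, where $m = n-2 \ge 3$. Identify $\ang{x,y}$ with $\Z^2$. Put $H_1 = \ang{x}$, $H_m = \ang{y}$, and $H_j = 0$ for $1 < j < m$, so that $H_j$ commutes with $q_j$. Let $\Lambda$ be the infinite graph whose vertices are the pairs $(j, w + H_j)$ with $w \in \Z^2$, where $(j,X)$ and $(j',X')$ are adjacent if $|j-j'| = 1$ and $X \cap X' \ne \emptyset$. The group $\Z^2$ acts on $\Lambda$ by translation, and $q_j \mapsto (j,H_j)$ defines a homomorphism
\[
\theta : A(C_n) \to A(\Lambda) \rtimes \Z^2
\]
that is the identity on $\Z^2$.

Let $P$ be a hyperbolic annulus with geodesic sides and right-angled corners, having $4m-4$ sides on its first boundary component and $2m-2$ on its second. (One can build $P$ from Saccheri quadrilaterals with summit angles $\pi/4$, based along a closed geodesic.) Its universal cover is a convex right-angled polygon $\tilde P \subset \HH^2$, with deck group generated by a translation $\tau$. Traverse each of the two boundary lines of $\tilde P$ in the direction of $\tau$, and give the sides \emph{types} by repeating the sequence
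\[
1, 2, \ldots, m-1, m, m-1, \ldots, 2.
\]

Next, give each corner of $\tilde P$ a \emph{position} in $\Z^2$, in such a way that $\tau$ adds $h = (3,2)$ to positions. The position changes only along sides of types $1$ and $m$. In one period of the first line, the sides of types $1, m, 1, m$ change it by
\[
(0,0) \to (1,0) \to (1,2N) \to (3,2N) \to (3,2).
\]
In one period of the second line, the sides of types $1, m$ change it by
\[
(2,1) \to (5,1) \to (5,3).
\]
If $\sigma$ is a side of type $j$ and $w$ is the position of either endpoint, then the \emph{label} $\lambda(\sigma) = (j, w + H_j)$ is a well-defined vertex of $\Lambda$. On the first line, the second side of type $1$ in period $i$ has the same label as the first side of type $1$ in period $i+N$. We call these two sides \emph{partners}.

\begin{lemma}
\label{lem:labels}
Two sides of $\tilde P$ with the same label are equal or are partners. If two sides have adjacent labels, then either they are adjacent or one is adjacent to the partner of the other.
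\end{lemma}

\begin{proof}
In period $i$, the sides of type $m$ are labeled by the vertical lines with first coordinates $3i+1$, $3i+3$, and $3i+5$. As $i$ varies, these are all distinct. The sides of type $1$ are labeled by the horizontal lines at heights $2i$, $2i+2N$, and $2i+1$, which coincide only for partners.

The remaining sides form runs, each lying between a side of type $1$ and a side of type $m$ and containing each intermediate type once. All corners of a run have the same position, namely the intersection of the two lines that label its flanking sides. Distinct runs have distinct positions: otherwise they would flank the same side of type $m$, but every such side changes the position. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
\textsc{Step 1.} We construct $\S$ and $f$. Let $W$ be the right-angled Coxeter group generated by the reflections $r_\sigma$ in the sides of $\tilde P$. It acts simply transitively on the tiles of a tiling of $\HH^2$ by copies of $\tilde P$. The group $\Omega = W \rtimes \ang{\tau}$ acts properly with quotient $P$.

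As in \cite{DJ}, we compare this reflection group with a finite extension of the Artin group. Let $E = (\Z/2)^m$ act on $A(C_n)$, with the $j$th generator $e_j$ inverting $q_j$ and fixing the other vertices. Define $\Phi : \Omega \to A(C_n) \rtimes E$ by
\[
\Phi(\tau) = h, \qquad \Phi(r_\sigma) = w (q_j e_j) w\inv \quad \text{when } \lambda(\sigma) = (j, w + H_j).
\]
Each $q_je_j$ has order two. The images of the reflections in adjacent sides commute, as we see by taking $w$ to be the position of their common corner. Finally, $\Phi(r_{\tau\sigma}) = h\Phi(r_\sigma)h\inv$. So $\Phi$ is a homomorphism.

Let $\pi$ be the kernel of the induced map $\Omega \to E$. It has finite index, preserves orientation, contains all conjugates of $\tau$, and does not depend on $N$. It is torsion-free, because adjacent sides have different types and so point stabilizers inject into $E$. Thus $\S = \HH^2/\pi$ is a closed orientable surface, and $\Phi$ restricts to $f : \pi \to A(C_n)$. If $\sigma$ and $\sigma'$ are partners, then $r_\sigma r_{\sigma'}$ is a nontrivial element of $\ker f$.

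\textsc{Step 2.} We show that the axis $\ell$ of a nontrivial element $g \in \ker f$ travels a long way inside one tile. Killing $E$ and the $q_j$ gives a map $\Omega \to \Z^2$ with kernel $W$, so $g \in W$.

Consider the tiles met by a small push-off of a fundamental segment of $\ell$. After conjugating $g$ in $\Omega$, they form a gallery from $\tilde P$ to $g\tilde P$. Each side crossed by this gallery meets $\ell$, and no wall of the tiling is crossed twice. We obtain a reduced expression
\[
g = r_{\sigma_1} \cdots r_{\sigma_d}
\]
in $W$. For $1 < l \le d$, the fundamental segment contains an arc that runs inside a single tile from its copy of $\sigma_{l-1}$ to its copy of $\sigma_l$.

Applying $\theta \circ f$ gives $\lambda(\sigma_1)^{\pm1} \cdots \lambda(\sigma_d)^{\pm1} = 1$ in $A(\Lambda)$. By the normal form theorem for right-angled Artin groups, there are $i < j$ such that $\lambda(\sigma_i) = \lambda(\sigma_j)$ and all labels between them are adjacent to $\lambda(\sigma_i)$. If $\sigma_j$ were equal to $\sigma_i$ and all sides between them were adjacent to $\sigma_i$, the expression for $g$ would not be reduced. So, by Lemma \ref{lem:labels}, there is a least $l$ with $i < l \le j$ such that $\sigma_l$ is neither equal nor adjacent to $\sigma_i$.

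By the same lemma, one of $\sigma_i$ and $\sigma_l$ is equal or adjacent to the partner of the other. Since $\sigma_{l-1}$ is equal or adjacent to $\sigma_i$, the sides $\sigma_{l-1}$ and $\sigma_l$ lie within two sides of the two members of a pair of partners. They therefore lie on the first boundary line, with at least $N-2$ full periods between them.

\textsc{Step 3.} We count crossings. Identify the tile just found with $\tilde P$, and let $\alpha \subset \ell$ be the arc from $\sigma_{l-1}$ to $\sigma_l$. For $1 \le t \le N-2$, the endpoints of $\alpha$ and $\tau^t\alpha$ alternate along the first boundary line, so these two arcs cross transversely. The closed geodesic representing $g$ thus has at least $N-2$ transverse self-crossings, counted as pairs of parameter values.

Each of these crossings corresponds to a different $\pi$-orbit of pairs of lifts with linked endpoints at infinity. Such lifts must cross for every loop representing $g$, so every such loop has at least $N-2$ double points.
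\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Only $A(C_4) = F_2 \times F_2$ remains. Given $k \ge 0$, choose $g$ with $2g-2 > k$. By Hempel \cite{Hempel}, there is a Heegaard splitting $V_1 \cup_\S V_2$ of genus $g$ and distance at least three. That is, no essential simple loop in $\S$ is disjoint from both a meridian of $V_1$ and a meridian of $V_2$. Let $f$ be the composition
\[
\pi_1\S \to \pi_1V_1 \times \pi_1V_2 \hookrightarrow F_2 \times F_2.
\]
Two nontrivial normal subgroups of $\pi_1\S$ cannot commute, so they intersect nontrivially. Hence $f$ is not injective.

Suppose that $\ker f$ contains an essential loop with at most $k$ double points. Let $Y$ be a regular neighborhood of this loop together with all complementary disks. Then $\chi(Y) \ge -k > \chi(\S)$, so $Y$ is a proper subsurface with essential boundary. Neither map $\pi_1Y \to \pi_1V_i$ is injective, so by the loop theorem $Y$ contains a meridian of each $V_i$. Both are disjoint from $\partial Y$, which is a contradiction.
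\end{proof}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\G$ is not admissible, then $\kappa(A(\G)) = \infty$ by Theorems \ref{thm:reduction} and \ref{thm:cycles}.

If $\G$ is admissible, the embedding in Theorem \ref{thm:reduction} gives $\kappa(A(\G)) \ge \kappa(A(\G^*))$. Conversely, let $f : \pi_1\S \to A(\G)$ be a homomorphism with $\S$ of genus at least two. It factors through some $f^* : \pi_1\S \to A(\G^*)$, which is not injective by Proposition \ref{prop:three}. Since $\ker f^* \le \ker f$, we get $\kappa(A(\G)) \le \kappa(A(\G^*))$. Theorem \ref{thm:chordal} now gives the value.
\end{proof}

Corollary \ref{cor:raag} is the case in which there are no big edges.

\begin{proof}[Proof of Corollary \ref{cor:tori}]
We induct on $g$, the case $g \le 1$ being clear. For $g \ge 2$, Theorem \ref{thm:reduction} and Proposition \ref{prop:strong} give an essential simple loop in $\ker f$. If it is nonseparating, replace it by the boundary of a one-holed torus containing it. Cut along the loop and cap off, obtaining two surfaces of smaller genus with homomorphisms to $A(\G)$. The one-holed tori found in them by induction can be isotoped off the caps, so they lie in $\S$. Compressing along the boundaries of all $g$ tori, and discarding the remaining sphere, preserves both the total genus and the class in $H_2(A(\G);\Z)$.
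\end{proof}

\section{The Simple Loop Conjecture for Virtual 3-Manifold Groups}
\label{sec:virtual}

In Proposition \ref{prop:sun}, a planar surface maps to an abelian group and its boundary circles leave in incompatible directions. The same thing can happen in a cyclic group when roots are present. We end with two examples of this kind.

Put $(h_1,h_2,h_3) = (2,3,-5)$, and map a pair of pants $P$ to the circle with degree $h_i$ on the $i$th cuff. An essential simple arc from the $i$th cuff to itself separates the other two cuffs. Its degree, which is defined modulo $h_i$, is therefore $\pm h_j$ with $j \ne i$, and this is nonzero modulo $h_i$.

\begin{example}
\label{ex:seifert}
Let
\[
G = \ang{x, t_1, t_2, t_3 \mid [t_i, x^{h_i}] = 1 \text{ for } i = 1,2,3}.
\]
This group is torsion-free. The element $x^{30}$ is central, and $G/\ang{x^{30}}$ is a graph of finite groups. So $G$ has a finite-index subgroup $F_r \times \Z$, which is a 3-manifold group and satisfies the Simple Loop Conjecture by Corollary \ref{cor:raag}.

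Let $\S$ be the double of $P$, and define $f : \pi_1\S \to G$ as in Proposition \ref{prop:sun}, reading $t_i$ on crossing the $i$th cuff. The kernel contains the commutator subgroup of $\pi_1P$. Put an essential simple loop in minimal position with the cuffs. If it misses them, then it is parallel to one of them and has nontrivial image. Otherwise its image is a reduced word involving the $t_i$, by the observation above, and is nontrivial by Britton's lemma. So $G$ does not satisfy the Simple Loop Conjecture. In particular, the property is not a commensurability invariant of torsion-free groups.
\end{example}

\begin{example}
The second example is modeled on a construction of Kapovich and Kleiner \cite{KK}. Attach three one-holed tori to a circle by maps of degrees $h_i$, obtaining a complex $X$ with fundamental group
\[
G = \ang{x, a_1, b_1, a_2, b_2, a_3, b_3 \mid [a_i,b_i] = x^{h_i} \text{ for } i = 1,2,3}.
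\]
Hyperbolic metrics with geodesic boundary on the tori make $X$ locally $\mathrm{CAT}(-1)$, so $G$ is torsion-free and hyperbolic.

Let $x$ act on sixty points as a product of two disjoint 30-cycles. Every even permutation is a commutator, so this extends to an action of $G$. In the corresponding finite cover of $X$, each surface is attached to the circles by homeomorphisms, because $h_i$ divides $30$. The cover thus thickens to an orientable book of $I$-bundles, and $G$ is virtually a 3-manifold group.

Capping the cuffs of $P$ with the three tori gives a map from the closed surface of genus three to $X$, which again kills the commutator subgroup of $\pi_1P$. The fundamental group of each torus embeds in $G$, and an essential arc in a torus does not represent an element of its edge group. Together with the observation about arcs in $P$, this shows as in Example \ref{ex:seifert} that every essential simple loop has nontrivial image.
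\end{example}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{BKM} R.~Boyd, T.~Kastenholz, and J.~P. Mutanguha, \emph{The minimal genus problem for right angled Artin groups}, arXiv:2108.02914.

\bibitem{Calegari} D.~Calegari, \emph{Certifying incompressibility of noninjective surfaces with scl}, Pacific J. Math. 262 (2013), 257--262.

\bibitem{CM} D.~Cooper and J.~F. Manning, \emph{Non-faithful representations of surface groups into $SL(2,\mathbb{C})$ which kill no simple closed curve}, Geom. Dedicata 177 (2015), 165--187.

\bibitem{CSS} J.~Crisp, M.~Sageev, and M.~Sapir, \emph{Surface subgroups of right-angled Artin groups}, Internat. J. Algebra Comput. 18 (2008), 443--491.

\bibitem{CW} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. 4 (2004), 439--472.

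\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000), 229--235.

\bibitem{Droms} C.~Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra 106 (1987), 484--489.

\bibitem{Edmonds} A.~L. Edmonds, \emph{Deformation of maps to branched coverings in dimension two}, Ann. of Math. 110 (1979), 113--125.

\bibitem{Farber} M.~Farber, \emph{Characterizations of strongly chordal graphs}, Discrete Math. 43 (1983), 173--189.

\bibitem{Gabai} D.~Gabai, \emph{The simple loop conjecture}, J. Differential Geom. 21 (1985), 143--149.

\bibitem{Gavril} F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974), 47--56.

\bibitem{Gordon} C.~McA. Gordon, \emph{Artin groups, 3-manifolds and coherence}, Bol. Soc. Mat. Mexicana (3) 10 (2004), 193--198.

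\bibitem{Hass} J.~Hass, \emph{Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture for Seifert fibered spaces}, Proc. Amer. Math. Soc. 99 (1987), 383--388.

\bibitem{Hempel} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem{JS} K.~Jankiewicz and K.~Schreve, \emph{Right-angled Artin subgroups of Artin groups}, J. Lond. Math. Soc. 106 (2022), 818--854; arXiv:2010.06046.

\bibitem{KK} M.~Kapovich and B.~Kleiner, \emph{Hyperbolic groups with low-dimensional boundary}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 647--669.

\bibitem{Kim} S.~Kim, \emph{On right-angled Artin groups without surface subgroups}, Groups Geom. Dyn. 4 (2010), 275--307.

\bibitem{Kirby} R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{Lek} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

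\bibitem{Livingston} C.~Livingston, \emph{Maps of surface groups to finite groups with no simple loops in the kernel}, J. Knot Theory Ramifications 9 (2000), 1029--1036.

\bibitem{Louder} L.~Louder, \emph{Simple loop conjecture for limit groups}, Israel J. Math. 199 (2014), 527--545.

\bibitem{Mann} K.~Mann, \emph{A counterexample to the simple loop conjecture for $\mathrm{PSL}(2,\mathbb{R})$}, Pacific J. Math. 269 (2014), 425--432.

\bibitem{RW} J.~H. Rubinstein and S.~Wang, \emph{$\pi_1$-injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998), 499--515.

\bibitem{Stallings} J.~Stallings, \emph{How not to prove the Poincar\'e conjecture}, in Topology Seminar (Wisconsin, 1965), Ann. of Math. Stud. 60, Princeton Univ. Press, 1966, 83--88.

\bibitem{Wise} D.~T. Wise, \emph{The last incoherent Artin group}, Proc. Amer. Math. Soc. 141 (2013), 139--149.

\bibitem{Zemke} D.~Zemke, \emph{The simple loop conjecture for 3-manifolds modeled on Sol}, Algebr. Geom. Topol. 16 (2016), 3051--3071.

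\end{thebibliography}

\end{document}
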